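# Coinduction Up-To for Open Terms: A Complete Calculus and Its Exact Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coinduction up to context rests on lemmas of the form "if the components satisfy φ and ψ, then the composite satisfies χ". We determine what it takes to prove all such lemmas. From any finite GSOS specification we derive a calculus of non-wellfounded proofs that is sound and cut-free complete for open terms, arbitrary relations and nested fixed points. We then show that validity is Π¹₂-complete, already for the parallel operator of CCS and for coinductive predicates without alternation. Hence no finitary, cyclic or ω-rule system is complete, and no effective criterion characterises the sound up-to-context techniques. Over image-finite systems, the problem for coinductive conclusions is Π⁰₁-complete.

## 1. Introduction

### 1.1 Coinduction up to context

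A coinductive predicate is the greatest fixed point νB of a monotone function B. To establish it for a process, one exhibits an *invariant* R ⊆ B(R) containing that process. It is often easier to exhibit an invariant *up to* a function A, that is, R ⊆ B(A(R)). The function A is *sound* if every such R lies below νB.

Bonchi, Petrişan, Pous and Rot [2] gave a general sufficient condition for soundness when A closes a predicate under contexts: the distributive law defining the operators should lift to the predicates. For instance, they obtain in this way that a divergent process remains divergent inside a parallel composition, and that this fact may be used within a proof of divergence.

Their condition inspects one step of behaviour. It is natural to ask how much it misses, and whether some refinement of it is also necessary.

### 1.2 Proof systems for open terms

The fact about divergence is a judgement on an open term, of the shape

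$$x:\varphi,\ y:\psi\ \vdash\ x\,|\,y:\chi. \tag{†}$$

Simpson [13] derived complete sequent calculi for such judgements from arbitrary GSOS rules, for a logic without fixed points. Dam [4] and Dam and Gurov [5] treated fixed points by means of cyclic proofs. The completeness results that we know for systems of this kind concern the pure logic [5], finite-state processes [4] and context-free processes [12].

The closing section of [2] proposes to view these proofs as invariants up-to, and to derive the proof systems systematically from a GSOS specification. We carry out the derivation for labelled transition systems, and we show where this programme has to stop.

### 1.3 Two processes as a grid

When a context uses a single unknown process linearly and has finitely many states, it can be absorbed into the formula [9]. With two unknown processes, a formula can move in each of them separately, and thus compare them.

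Such comparisons are a known source of undecidability. Otto [11] used them for the two-dimensional μ-calculus, so the mere undecidability of (†) is to be expected. We need its exact degree, because the degree determines which kinds of proof can possibly be complete.

### 1.4 Contributions and Applications

Section 3 gives a calculus for every finite GSOS specification and proves it sound and complete (Theorem 1). It covers negative premises, copying of arguments, and relations defined by nested fixed points, such as weak bisimilarity. The method is classical: we combine the ruloids of [1, 13] with a trace condition [10] and a search tree [3]. Kori [7] gives a coalgebraic account of soundness for such trace conditions.

Section 4 contains the main result: validity of (†) is Π¹₂-complete (Theorem 2). There are two consequences.

- A complete system cannot have finite, cyclic or wellfounded countable proofs with effective rules. It cannot even have non-wellfounded proofs with an arithmetical condition on branches (Corollary 1).
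- Soundness of up-to-context techniques is Π¹₂-hard, for one fixed fragment of CCS (Corollary 2).

Theorem 3 settles the image-finite case, and Section 5 gives examples.

## 2. Preliminaries

**Specifications and models.** Fix a finite set L of labels and a finite signature. A *GSOS rule* [1] has the form

$$\frac{\{x_i\xrightarrow{a_{ij}}y_{ij}\}_{i,j}\qquad \{x_i\not\xrightarrow{b_{ik}}\}_{i,k}}{f(x_1,\dots,x_n)\xrightarrow{c}t}$$

where the variables xᵢ and yᵢⱼ are distinct and include all variables of t. A *specification* is a finite set of rules.

A *model* is an algebra for the signature that is also a labelled transition system (LTS), in which the transitions of f(p₁,…,pₙ) are exactly those given by instances of the rules. Models are the bialgebras of [14]. We put no bound on branching unless we say so.

Every LTS V generates a *free model*. Its elements are the terms over V, the elements of V keep their transitions, and the other transitions are defined by recursion on terms. If V is image-finite, so is its free model.

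By *CCS* we mean the specification of prefixing and parallel composition.

**Predicates.** We present μ-calculus formulas as systems of equations. A *system* is a finite set Q of states. Each state q has an arity, a priority in ℕ, and a body of one of the forms

$$\bigwedge S,\qquad \bigvee S,\qquad [a]_i\,q',\qquad \langle a\rangle_i\,q'.$$

Here S ⊆ Q, and all states in the body have the arity of q. We omit the index i in arity one, and write tt and ff for the empty conjunction and disjunction.

Truth in an LTS is defined by a game. Its positions are pairs (**p**, q), where **p** is a tuple of the arity of q.

- At a conjunction or disjunction, a move replaces q by a member of S.
- At a modality, a move replaces q by q′ and pᵢ by one of its a-successors.

Refuter moves at ⋀ and [a], and Verifier moves at ⋁ and ⟨a⟩. A player who cannot move loses. Verifier wins an infinite play if the largest priority occurring infinitely often is even. A position is *true* if Verifier wins from it.

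Parity games are positionally determined [6]. In particular, Refuter has one positional strategy that wins from every false position.

We tacitly add to each system its dual copy, which exchanges the players and raises the priorities by one. The partner q̄ of q then denotes the complement of q.

The bodies define a monotone function B on Q-indexed families of relations. If all priorities are even, the true positions form νB, and we call the system *coinductive*. If all are odd, they form the least fixed point. In the terminology of [2], a coinductive system is a lifting of F × Id, for the functor F of LTSs, to the fibration of Q-indexed families.

## 3. A Calculus for Open Terms

An *assertion* **t** : q consists of a state and a tuple of terms of its arity. A *sequent* Γ ⊢ Δ consists of a finite set Δ of assertions and a finite set Γ of premises $x\xrightarrow{a}y$ and $x\not\xrightarrow{a}$ on variables. We require that Γ never contains premises of both kinds for the same x and a.

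The sequent is *valid* if, in every model, every valuation satisfying Γ makes some assertion of Δ true. Hypotheses are expressed by duality, so that (†) is the sequent ⊢ x : φ̄, y : ψ̄, x|y : χ.

### 3.1 Generic Transitions

We say that Γ *decides* x if, for each label a, it contains a premise on x with label a. Suppose Γ decides all variables of t. We define a finite set G_Γ(t,a) of pairs (H, t′), where H is a set of positive premises whose targets are distinct new variables.

- G_Γ(x,a) is empty if Γ contains $x\not\xrightarrow{a}$. Otherwise its only element is ({$x\xrightarrow{a}y$}, y).
- For t = f(t₁,…,tₙ), take a rule for f with label a and target u such that G_Γ(tᵢ,bᵢₖ) is empty for each negative premise. For each positive premise choose (Hᵢⱼ, t′ᵢⱼ) ∈ G_Γ(tᵢ,aᵢⱼ), with disjoint sets of new variables. These choices contribute the pair (⋃Hᵢⱼ, u[tᵢ/xᵢ, t′ᵢⱼ/yᵢⱼ]).

Up to renaming, this set does not change when Γ grows.

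**Lemma 1.** *Let ρ satisfy Γ, and let Γ decide the variables of t. Then $\rho(t)\xrightarrow{a}p$ if and only if there are (H,t′) ∈ G_Γ(t,a) and a valuation ρ′ such that ρ′ satisfies H, differs from ρ only on the new variables, and has ρ′(t′) = p.*

The proof is in Appendix A. We call s a *known a-successor* of t if s = t′θ for some (H,t′) ∈ G_Γ(t,a) and some map θ from the new variables to variables with Hθ ⊆ Γ. There are finitely many known successors. By Lemma 1, they are successors under every valuation satisfying Γ.

### 3.2 Proofs

We describe each rule by listing the premises of a conclusion Γ ⊢ Δ. The first four rules act on a *principal* assertion **t** : q in Δ, which is kept, and are selected by the body of q.

- **(⋁S)** There is one premise, which adds **t** : q′ for all q′ ∈ S.
- **(⋀S)** For each q′ ∈ S there is a premise, which adds **t** : q′.
- **(⟨a⟩ᵢq′)** If Γ decides the variables of tᵢ, there is one premise. It adds **t**[s/i] : q′ for all known a-successors s of tᵢ.
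- **([a]ᵢq′)** If Γ decides the variables of tᵢ, there is a premise for each (H,s) ∈ G_Γ(tᵢ,a). It adds H to Γ and **t**[s/i] : q′ to Δ.
- **(dec)** If Γ has no premise on x with label a, there are two premises. One adds $x\not\xrightarrow{a}$, and the other adds $x\xrightarrow{a}y$.
- **(cut)** There are two premises, which add **t** : q and **t** : q̄ respectively.
- **(sub)** There is one premise Γ′ ⊢ Δ′, where Γ′σ ⊆ Γ and Δ′σ ⊆ Δ for a substitution σ.

New variables must not occur in the conclusion. An "added" assertion may already be present. The last two rules allow a judgement about variables to be applied to compound terms, which is reasoning up to context.

A *pre-proof* is a possibly infinite tree of rule instances. A *trace* along an infinite branch picks one assertion in every sequent from some point on, as follows.

- At (sub), it passes from an assertion A to some A′ with A′σ = A.
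- At any other rule, it either stays on the same assertion or *moves* from the principal assertion to an added one.

A trace is *good* if it moves infinitely often and the largest priority to which it moves infinitely often is even.

**Definition 1.** A *proof* is a pre-proof in which every infinite branch carries a good trace.

### 3.3 Soundness and Completeness

**Theorem 1.** *For every specification, a sequent is valid if and only if it has a proof. From any sequent one can compute a cut-free pre-proof that is a proof whenever the sequent is valid.*

*Proof. Soundness.* Suppose a valuation in some model satisfies Γ and falsifies all of Δ. Fix a positional strategy for Refuter that wins from all false positions. In any pre-proof of Γ ⊢ Δ, we construct a branch together with a falsifying valuation for each of its sequents.

At (⋁) and (⟨a⟩), the added assertions are successors of a false position of Verifier, so they are false. At (⋀) and ([a]), we take the premise that realises the move of the strategy. In the modal case, Lemma 1 provides this premise and the new valuation.

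At (dec), we follow the model. At (cut), we take the premise whose added assertion is false. At (sub), we compose the valuation with σ.

There is always a premise to take, so the branch is infinite. A trace that moves infinitely often along it yields a play that starts at a false position and follows the strategy. Refuter wins this play, so the trace is not good. Hence the pre-proof is not a proof.

*Completeness.* A *task* is an assertion or a pair (x,a). Fix a computable list in which every task occurs infinitely often. At depth n, consider the n-th task. If it is an assertion of the current sequent, apply its rule if possible. If it is a pair (x,a) with x occurring in the sequent, apply (dec) if possible. In all other cases, repeat the sequent using (sub) with the identity. This defines the *canonical* pre-proof.

Suppose that it has an infinite branch (Γₙ ⊢ Δₙ) with no good trace. Both components grow along the branch. Every variable that appears is eventually decided, so every assertion that appears is principal infinitely often.

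Let V be the LTS on the variables whose transitions are the positive premises in ⋃Γₙ. In the free model over V, the identity valuation satisfies every Γₙ. We show that it falsifies Δ₀.

First, let t have its variables decided by Γₙ, and let $t\xrightarrow{a}s$ in this model. The valuation given by Lemma 1 sends each new variable to a successor of a variable, hence to a variable. Only finitely many transitions of V are involved. So s is a known a-successor of t for all sufficiently large Γₘ.

Refuter now plays while maintaining an index n such that the current position belongs to Δₙ.

- At one of his own positions, he takes the first m ≥ n at which it is principal, and moves to the assertion that the branch adds there. This is a legal move, by Lemma 1 in the modal case.
- When Verifier moves, he takes the first m ≥ n at which the position is principal and her choice is added. Such an m exists by the preceding paragraph.

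In both cases the new index is m + 1. Refuter is never stuck. An infinite play yields a trace that moves infinitely often, and this trace is not good, so Refuter wins. Thus the sequent is invalid. ∎

**Proposition 1.** *For every specification, the set of valid sequents is Π¹₂.*

*Proof.* A sequent is valid exactly when, for every infinite branch of its canonical pre-proof, there exists a good trace. Being a branch and being a good trace are arithmetical conditions. ∎

## 4. The Cost of Completeness

**Theorem 2.** *There is a finite label set for which validity of (†) in CCS is Π¹₂-complete. Hardness holds with φ, ψ and χ coinductive, and with φ and ψ fixed.*

The upper bound is Proposition 1. For the lower bound, we make a counterexample to (†) encode an oracle, together with the termination of a program with unbounded choice. The difficulty is that a formula only moves forward, and that an arbitrary model need not offer every number or keep the oracle unchanged. We let each component check the other.

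### 4.1 Machines

A *machine* has k registers holding natural numbers, initially zero, and an oracle A ⊆ ℕ. Each control point ℓ carries one of five instructions:

- *halt*;
- *inc*(i,ℓ′): increment register i and go to ℓ′;
- *dec*(i,ℓ′,ℓ″): if register i is zero go to ℓ′, and otherwise decrement it and go to ℓ″;
- *ask*(ℓ′,ℓ″): go to ℓ′ if the content of register 1 is in A, and to ℓ″ otherwise;
- *guess*(ℓ′): put an arbitrary number in register 1 and go to ℓ′.

A configuration *terminates under A* if it has no infinite run. A machine is *terminable* if its initial configuration terminates under some oracle.

**Lemma 2.** *For some fixed k, terminability is Σ¹₂-hard.*

*Proof.* By the normal form theorem [15, Chapter 16], there is a decidable relation R such that

$$\{e\mid \exists A\in2^{\mathbb N}\ \forall f\in\mathbb N^{\mathbb N}\ \exists n.\ R(e,A{\restriction}n,f{\restriction}n)\}$$

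is Σ¹₂-complete. The machine for e first loads e. Then, for n = 0, 1, …, it halts if R holds of the prefixes obtained so far, and otherwise asks for A(n) and guesses f(n). Only the loading of e depends on e, so k is fixed. ∎

### 4.2 Numbers and Oracles in a Parallel Composition

Let Λ = {c₁,…,cₖ, g, o, b}, and let Λ′ be a primed copy. All of these are distinct names, and L consists of them, their co-names and τ. Put

$$\varphi=\nu Z.\bigwedge_{a\in\Lambda}[a]Z\ \wedge\bigwedge_{a\notin\Lambda}[a]\mathsf{ff},$$

and define ψ likewise from Λ′.

Suppose u satisfies φ and v satisfies ψ. Then u|v never synchronises, its Λ-transitions are those of u, and its Λ′-transitions are those of v. So (u,v) ↦ u|v is a functional bisimulation from the interleaving product, and we may evaluate formulas on pairs (u,v).

The following notions are stated for u. For v they use the primed labels.

- valᵢ(u) = 0 if u has no cᵢ-transition. valᵢ(u) = n + 1 if u has a cᵢ-successor and all such successors have value n. Otherwise valᵢ(u) is undefined.
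- u *holds* **n** ∈ ℕᵏ if valᵢ(u) = nᵢ for all i.
- u *stores* A if three conditions are met: val₁ is defined on all its o-successors; every number occurs as such a value; and an o-successor has a b-transition exactly when its value is in A.

A process holds at most one tuple and stores at most one set. Write zᵢ = [cᵢ]ff and nzᵢ = ⟨cᵢ⟩tt, and similarly with primes. Define

$$\begin{aligned}
\mathit{Eq}_i&=\mu Z.\ (z_i\wedge z_i')\vee(\mathit{nz}_i\wedge \mathit{nz}_i'\wedge[c_i][c_i']Z),\\
\mathit{Up}_i&=\mathit{nz}_i\wedge[c_i]\mathit{Eq}_i,\qquad \mathit{Dn}_i=\mathit{nz}'_i\wedge[c'_i]\mathit{Eq}_i,\\
\mathit{Ne}&=\mu Z.\ (z_1\wedge \mathit{nz}_1')\vee(\mathit{nz}_1\wedge z_1')\vee\langle c_1\rangle\langle c_1'\rangle Z,\\
\mathit{Or}&=\langle o\rangle z_1\ \wedge\ [o]\langle o'\rangle \mathit{Eq}_1\ \wedge\ [o']\langle o\rangle \mathit{Up}_1\\
&\qquad\wedge\ [o][o']\big(\mathit{Ne}\vee(\langle b\rangle\mathsf{tt}\wedge\langle b'\rangle\mathsf{tt})\vee([b]\mathsf{ff}\wedge[b']\mathsf{ff})\big).
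\end{aligned}$$

**Lemma 3.** *At a pair (u,v):*

1. *Eqᵢ, Upᵢ and Dnᵢ hold exactly when valᵢ(u) and valᵢ(v) are both defined and their difference valᵢ(u) − valᵢ(v) is 0, 1 and −1, respectively.*
2. *If val₁(u) and val₁(v) are defined, Ne holds exactly when they differ.*
3. *Or holds exactly when u and v store the same set.*

The proof is in Appendix B. The first three conjuncts of Or force infinitely many successors, although each comparison they start is finite.

### 4.3 Termination as a Least Fixed Point

Let Eq be the conjunction of all Eqⱼ, and let Eq₋ᵢ be the conjunction over j ≠ i. For a machine M, introduce a variable H_ℓ for each control point, and abbreviate

$$\mathit{Go}(\Phi,\ell)=\langle g\rangle\big(\Phi\wedge \mathit{Or}\wedge\langle g'\rangle H_{\ell}\big).$$

In this formula the left process takes a step and is checked against the old right process. The right process then catches up.

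Take the least solution of the equations H_ℓ = Eq ∧ Or ∧ K_ℓ, where K_ℓ depends on the instruction at ℓ:

$$\begin{array}{ll}
\mathit{halt}: & \mathsf{tt}\\[2pt]
\mathit{inc}(i,\ell'): & \mathit{Go}(\mathit{Up}_i\wedge \mathit{Eq}_{-i},\ell')\\[2pt]
\mathit{dec}(i,\ell',\ell''): & \big(z_i\wedge \mathit{Go}(\mathit{Eq},\ell')\big)\vee \mathit{Go}(\mathit{Dn}_i\wedge \mathit{Eq}_{-i},\ell'')\\[2pt]
\mathit{ask}(\ell',\ell''): & \big(\langle o\rangle(\mathit{Eq}_1\wedge\langle b\rangle\mathsf{tt})\wedge \mathit{Go}(\mathit{Eq},\ell')\big)\\
&\quad\vee\ \big(\langle o\rangle(\mathit{Eq}_1\wedge[b]\mathsf{ff})\wedge \mathit{Go}(\mathit{Eq},\ell'')\big)\\[2pt]
\mathit{guess}(\ell'): & \langle g\rangle z_1\ \wedge\ [g']\langle g\rangle \mathit{Up}_1\ \wedge\ [g]\big(\mathit{Eq}_{-1}\wedge \mathit{Or}\wedge\langle g'\rangle H_{\ell'}\big).
\end{array}$$

**Lemma 4.** *If (u,v) satisfies H_ℓ, then u and v hold the same tuple **n** and store the same set A, and (ℓ,**n**) terminates under A.*

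*Proof.* We show that the conclusion defines a pre-fixed point of the equations. So we read each H_ℓ′ on the right-hand side as the conclusion of the lemma, and assume that (u,v) satisfies Eq ∧ Or ∧ K_ℓ. By Lemma 3, u and v hold some **n** and store some A. For *halt* there is nothing more to prove.

For *inc*, *dec* and *ask*, Lemma 3 shows that only the disjunct for the branch actually taken by the machine can hold. Let (ℓ*,**n***) be the next configuration. The formula Go gives a g-successor u′ that holds **n***. Since (u′,v) satisfies Or, this successor stores A. Some pair (u′,v′) satisfies H_ℓ*, so (ℓ*,**n***) terminates under A. Hence (ℓ,**n**) terminates too.

For *guess*, consider any g-successor u′ of u. By the last conjunct, u′ stores A and agrees with **n** outside register 1. Moreover, some g′-successor v′ of v makes H_ℓ′ true at (u′,v′). So u′ and v′ have a common value m in register 1, and the configuration obtained by guessing m terminates under A.

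It remains to see that every m occurs. The first conjunct gives m = 0. If m occurs at u′, it also occurs at the corresponding v′, and the second conjunct then gives a g-successor of u with value m + 1. So every successor configuration terminates. ∎

**Lemma 5.** *If the initial configuration of M terminates under A, then some pair (u,v) in a model of CCS satisfies z₁ ∧ … ∧ zₖ ∧ H_ℓ₀, where u satisfies φ, v satisfies ψ, and ℓ₀ is the initial control point.*

*Proof.* Build an LTS with three kinds of states.

- *Counters* (i,m), with a cᵢ-transition to (i,m−1) if m > 0.
- *Entries* eₘ, with a c₁-transition to (1,m−1) if m > 0, and a b-loop if m ∈ A.
- *Configurations* (ℓ,**n**) reachable under A. Such a state has g-transitions to its successor configurations and o-transitions to all entries. It has a cᵢ-transition to (i,nᵢ−1) whenever nᵢ > 0.

The state (ℓ,**n**) holds **n** and stores A. Take the free model over the disjoint union of this LTS and a primed copy.

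The successor relation on reachable configurations is wellfounded. By induction along it, each configuration paired with its copy satisfies its formula H_ℓ. Indeed, every formula ⟨g′⟩H is witnessed by the copy of the configuration chosen on the left, and the other conjuncts follow from Lemma 3. The initial configuration gives the required pair. ∎

*Proof of Theorem 2.* Let χ_M be the dual of z₁ ∧ … ∧ zₖ ∧ H_ℓ₀. All fixed points in the latter formula are least, so χ_M is coinductive. It is computable from M. By Lemmas 4 and 5, the judgement

$$x:\varphi,\ y:\psi\ \vdash\ x\,|\,y:\chi_M \tag{‡}$$

is valid if and only if M is not terminable. Lemma 2 concludes the proof. ∎

### 4.4 Consequences for Proofs and Up-to Techniques

**Corollary 1.** *Consider a proof system whose proofs are coded by sets of natural numbers, and in which "π is a proof of S" is a Π¹₁ relation. If it is sound, then it fails to prove some valid judgement (‡).*

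*Proof.* Its provable judgements form a Σ¹₂ set, and a Π¹₂-hard set is not Σ¹₂. ∎

The hypothesis covers finite and cyclic proofs, and wellfounded proofs with effective countably branching rules. It also covers non-wellfounded proofs with an arithmetical condition on each branch. In particular, the existential quantifier over traces in Definition 1 cannot be replaced by an arithmetical condition. Nor does it help to supply a countable auxiliary invariant whose correctness is checked arithmetically.

We now return to the question of Section 1.1. Let B be given by a unary coinductive system with distinguished states l, r and q₀. Let A leave all components unchanged, except that

$$A(R)_{q_0}=R_{q_0}\cup\{\,u|v\mid u\in R_l,\ v\in R_r\,\}.$$

This is a contextual closure in the sense of [2]: it is the direct image, along the algebra structure, of a lifting of the functor X + X × X.

**Corollary 2.** *Given B, l, r and q₀, it is Π¹₂-hard to decide whether A is sound for B in all models of CCS.*

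*Proof.* Take the disjoint union of systems for φ, ψ and χ_M, with initial states l, r and q₀. Add a state q₁ with body [g]q₀ and even priority. We show that A is sound if and only if (‡) is valid.

Suppose (‡) is valid and R ⊆ B(A(R)). On the subsystems for φ and ψ the function A is the identity, so R_l and R_r lie below νB. By (‡), A(R) ⊆ R ∪ νB. Therefore R ∪ νB is an invariant, and R ⊆ νB.

Conversely, let u and v be a counterexample to (‡). Let R be νB with the process g.(u|v) added to component q₁. Its only g-successor is u|v, which belongs to A(R) at q₀. Hence R ⊆ B(A(R)). But g.(u|v) is not in νB at q₁, so A is unsound. ∎

### 4.5 Image-Finite Models

The behaviour functor for LTSs in [2] is the finite powerset. In that setting the degree is lower, but finite proofs are still insufficient.

**Theorem 3.** *Consider judgements x₁ : φ₁, …, xₙ : φₙ ⊢ t : χ, where the xᵢ are distinct, all predicates are unary, and χ is coinductive. For every specification, validity over image-finite models is Π⁰₁. For CCS, with the labels of Section 4.2, it is Π⁰₁-complete, and the soundness problem of Corollary 2 over image-finite models is Π⁰₁-hard.*

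*Proof sketch.* A counterexample can be replaced by one generated by a finite LTS, and it can then be found by enumeration. For hardness, use (‡) for machines without *ask* and *guess*, with Or replaced by tt. Appendix B gives the details. ∎

## 5. Examples

### 5.1 Divergence

Let d have body ⟨τ⟩d and priority 0. We prove the sequent

$$\vdash\ x:\bar d,\quad x|y:d.$$

First decide x and y, and then apply the box rule to x : d̄. If x has no τ-transition, this closes the branch. Otherwise it adds $x\xrightarrow{\tau}x'$ and x′ : d̄.

The diamond rule now adds x′|y : d, and (sub) with x ↦ x′ returns to the original sequent. The assertions with state d form a good trace. This cyclic proof performs the same one-step check as the lifted distributive law for divergence in [2].

### 5.2 Termination

Let a be a visible label, and let e have body [a]e and priority 1. Thus e says that there is no infinite a-path. Consider

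$$\vdash\ x:\bar e,\quad y:\bar e,\quad x|y:e.$$

After deciding the variables, the box rule gives at most two premises, according to which component moves. In each of them, apply the diamond rule to that component and return to the root by (sub).

Along an infinite branch, one of the components moves infinitely often, and its assertion with state ē gives a good trace. Different branches need different traces.

### 5.3 Weak Bisimilarity

Binary states give access to relations. Let W have priority 2, let the states E and N have priority 1, and give the auxiliary subformulas priority 0. For visible a and i ∈ {1,2}, put

$$\begin{aligned}
W&=\bigwedge_{a\in L}\big([a]_1E^2_a\wedge[a]_2E^1_a\big),&
N^i&=W\vee\langle\tau\rangle_iN^i,\\
E^i_a&=\langle\tau\rangle_iE^i_a\vee\langle a\rangle_iN^i,&
E^i_\tau&=N^i.
\end{aligned}$$

Then W denotes weak bisimilarity. By Theorem 1, an implication between weak bisimilarities of open terms holds in all models if and only if it has a proof. This includes the statement that a given operator preserves weak bisimilarity, with no restriction on the rule format beyond GSOS.

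## 6. Directions for future work

Our results determine the cost of completeness in general, but they do not classify individual operators. Contexts with finitely many states and one linear hole are tractable [9], whereas parallel composition has the maximal degree. A classification would have to take into account that some rules can hide the effect of others.

We have also treated only labelled transition systems. The proof of Theorem 1 uses the specification only through Lemma 1 and the existence of free models. Analogues of that lemma for probabilistic or name-passing rules would be the first step towards complete calculi in those settings.

## A. Proofs for Section 3

*Proof of Lemma 1.* We argue by induction on t.

Note first that the statement for t implies that ρ(t) has an a-transition exactly when G_Γ(t,a) is nonempty. Indeed, each premise $x\xrightarrow{b}y$ in a set H concerns a label b that Γ enables at x. The new variables are distinct, so H can always be satisfied.

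For a variable, the statement is immediate, since ρ satisfies Γ.

Let t = f(t₁,…,tₙ). By the definition of a model, $\rho(t)\xrightarrow{a}p$ exactly when there are a rule with label a and elements pᵢⱼ such that:

- each ρ(tᵢ) has no bᵢₖ-transition;
- $\rho(t_i)\xrightarrow{a_{ij}}p_{ij}$ for each positive premise;
- p is the value of the target of the rule at the elements ρ(tᵢ) and pᵢⱼ.

By the initial remark, the first condition says that each G_Γ(tᵢ,bᵢₖ) is empty. By induction, the second says that each pᵢⱼ is the value of some t′ᵢⱼ under a valuation satisfying Hᵢⱼ. The sets of new variables are disjoint, so these valuations combine into a single ρ′. The third condition then reads ρ′(t′) = p. ∎

## B. Proofs for Section 4

*Proof of Lemma 3.*

(1) If both values equal n, then Eqᵢ holds by induction on n. For the converse, we check that the pairs with equal defined values form a pre-fixed point.

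If neither side has a transition, both values are 0. Otherwise both sides have successors, and every left successor has the same value as every right successor. All these values are then equal to a single n, so both processes have value n + 1. The statements for Upᵢ and Dnᵢ follow from the definition of valᵢ.

(2) Use induction on the smaller value. If both values are positive, every pair of successors has both values reduced by one.

(3) If u and v store the same set, the four conjuncts hold by (1) and (2).

Conversely, assume Or. The second conjunct shows that every left entry has a defined value, and the third shows the same for every right entry. The value 0 occurs on the left. If n occurs on the left, then it occurs on the right, and so n + 1 occurs on the left. Hence every number occurs on both sides.

By the last conjunct and (2), a left entry and a right entry with the same value agree on whether they have a b-transition, respectively a b′-transition. Since each value occurs on both sides, all entries with that value agree. This defines the set stored by both processes. ∎

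*Proof of Theorem 3. Upper bound.* Suppose that ρ is a counterexample in an image-finite model, and let B be the function defining χ. On such a model, B preserves intersections of descending sequences. So ρ(t) already fails some finite approximant Bᵐ(⊤), which is expressed by a modal formula of depth at most m.

Let ∼ₘ be m-step bisimilarity. As L is finite, each of its classes is defined by a modal formula.

All terms preserve ∼ₘ, also between different models. This follows by induction on m and then on terms. Arguments related by ∼ₘ₊₁ satisfy the same negative premises, and their positive premises can be matched up to ∼ₘ. The targets of the rule are then related by ∼ₘ.

Every satisfiable μ-calculus formula has a finite model [8]. So for each i there is a state of a finite LTS that satisfies φᵢ and is ∼ₘ-equivalent to ρ(xᵢ). Variables of t without a hypothesis are treated by taking φᵢ = tt. In the free model over the union of these finite LTSs, t fails the same approximant.

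Given a finite LTS, a valuation in it and a number m, one can decide whether the hypotheses hold and t fails the m-th approximant. Any such instance is an image-finite counterexample. Hence invalidity is recursively enumerable.

*Lower bound.* Take a machine M without *ask* and *guess*, and replace Or by tt in Section 4.3. We may assume k ≥ 2, so the halting problem for these machines is Σ⁰₁-hard.

The proof of Lemma 4, with all mention of oracles removed, shows that (‡) is valid in all models if M does not halt. If M halts, the construction of Lemma 5 needs no entries and only finitely many counters and configurations. It therefore gives an image-finite counterexample.

Finally, the proof of Corollary 2 works within any single model. It thus transfers this lower bound to the soundness problem over image-finite models. ∎
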